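\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\Mov}{\operatorname{Mov}}
\newcommand{\Delay}{\operatorname{Delay}}
\newcommand{\tail}{\operatorname{tail}}

\title{Online Service with Per-Batch Maximum Delays:\\
The Optimal Ratio on Trees and Better Ratios on All Metrics}
\author{Claude}
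\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online service with per-batch maximum delays, a server moves through a
finite metric space and clears requests in batches. It pays for the distance
it travels and, once per batch, for the age of the oldest request cleared.
Lu, Ren, Liu, and Tang gave deterministic polynomial-time algorithms with
competitive ratios $10$ on lines, $12$ on weighted trees, and $20$ on general
metrics, and proved a lower bound of $3$.

We give a deterministic polynomial-time algorithm with ratio $3$ on lines and
weighted trees, which is optimal. On general metrics we obtain ratio $7/2$ in
polynomial time, and ratio $23/7<3.286$ when shortest visiting walks are
computed exactly. The ratios $3$ and $23/7$ come from a single algorithm. It
keeps a cone below the offline costs and serves when the cone can rise no
further.

All bounds hold without an additive constant, under both elective and
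automatic service. Whether ratio $3$ is attainable on every metric remains
open.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A mobile server that postpones its work can combine several requests into one
short trip, at the price of keeping those requests waiting. Azar, Ganesh, Ge,
and Panigrahi~\cite{azar2017} formalized this tradeoff as online service with
delay, where every request pays for its own wait. Lu, Ren, Liu, and
Tang~\cite{lu2026service} introduced the variant in which a batch pays only for
its longest wait. Serving a set $B$ at time $t$ along a walk $P$ then costs
\begin{equation}
\label{eq:objective}
  \len(P)+\max_{q\in B}\bigl(t-a(q)\bigr),
\end{equation}
where $a(q)$ is the time at which $q$ arrived.

The main result of~\cite{lu2026service} is that this problem has constant
deterministic competitive ratio: $10$ on lines, $12$ on weighted trees, and
$20$ on general metrics, all in polynomial time. An exact Steiner tree oracle
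lowers the last ratio to $12$. The same paper proves a lower bound of $3$ on
two points and asks to close the gaps. We know of no later improvement.

When every service starts from a fixed root, the optimal deterministic ratio is
$2$~\cite{lu2026mla}. The extra difficulty with a mobile server is that the
online algorithm does not know where the offline server is. The analysis
in~\cite{lu2026service} handles this by forming overlapping groups of requests.
It loses a factor of two in separating the groups, and another in charging
them to the offline walk.

We instead track the offline server by a \emph{cone}. This is a function
$y\mapsto H+d(s,y)$ that bounds from below the cost of every offline schedule
whose server is now at $y$. We call $H$ the height and $s$ the anchor. An
offline schedule with a pending request pays at rate one. While the online
server waits, it may therefore divide one unit of speed between raising the
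height and moving the anchor. Offline schedules with nothing pending pay
nothing, and they act as fixed obstacles. The cone rises until it meets an
obstacle and then slides along it. The algorithm serves when the cone is
wedged between two obstacles.

If the height grows by $c$ during such a period, we show that the amortized
online cost is at most $3c+\delta$. The error $\delta$ is controlled by four
points: a position of the anchor and the endpoints of the three obstacles just
mentioned. On a tree, the four-point condition gives $\delta\le0$. On any
metric, the order in which the three offline schedules visit these endpoints
gives $\delta\le2c/7$.

\paragraph{Our contributions.}
The model is that of~\cite{lu2026service}, with locations revealed on arrival.
Our algorithms are deterministic. Table~\ref{tab:results} compares the bounds.

\begin{enumerate}
  \item \emph{The optimal ratio on lines and trees.}
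  The cone algorithm is $3$-competitive on weighted trees and runs in
  polynomial time (Theorem~\ref{thm:tree}). Hence the deterministic ratio is
  exactly $3$ on every line and every weighted tree with at least two points
  (Corollary~\ref{cor:tight}).

  \item \emph{General metrics with exact walks.}
  The same algorithm is $23/7$-competitive on every finite metric
  (Theorem~\ref{thm:metric}). It runs in polynomial time given an oracle for
  shortest visiting walks.

  \item \emph{General metrics in polynomial time.}
  A timer based on a Christofides-type walk is $7/2$-competitive on every
  finite metric and needs no oracle (Theorem~\ref{thm:poly}).
\end{enumerate}

\begin{table}[htbp]
  \centering
  \small
  \begin{tabular}{@{}llccc@{}}
    \toprule
    Setting & Computation & Ratio in~\cite{lu2026service} & This paper
      & Lower bound~\cite{lu2026service} \\
    \midrule
    Finite line & polynomial & $10$ & $3$ & $3$ \\
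    Weighted tree & polynomial & $12$ & $3$ & $3$ \\
    Finite metric & exact oracle & $12$ & $23/7$ & $3$ \\
    Finite metric & polynomial & $20$ & $7/2$ & $3$ \\
    \bottomrule
  \end{tabular}
  \caption{Deterministic ratios under either service rule. The oracle returns
  minimum Steiner trees in~\cite{lu2026service} and shortest visiting walks
  here.}
  \label{tab:results}
\end{table}

\paragraph{Trees versus general metrics.}
We do not determine the optimal ratio on general metrics; it lies between $3$
and $23/7$. An example on five points shows that our phase-by-phase analysis
of the cone algorithm cannot give a ratio below $16/5$.

\paragraph{Related work.}
\emph{Service with additive delay.}
When waiting costs are summed over requests, Azar et al.~\cite{azar2017}
obtained a polylogarithmic randomized ratio, and Touitou~\cite{touitou2023}
obtained a deterministic ratio $O(\log N)$ on $N$ points.

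\emph{Maximum delay without a moving server.}
Dooly, Goldman, and Scott~\cite{dooly2001} studied a per-batch maximum for TCP
acknowledgment. The objective has since been extended to multi-level
aggregation and to subadditive service
costs~\cite{lu2026mla,lu2026covering}. The idea of setting a timer from the
offline optimum of the pending requests appears in~\cite{lu2026mla}.
Our polynomial-time algorithm for general metrics keeps a running maximum of an
approximate service cost, as in~\cite{lu2026service}. Its analysis splits time
according to whether the offline schedule is waiting, an argument also used for
fixed roots in~\cite[Section~5.1]{facility2026}. We add the comparison between
the positions of the two servers.

\emph{Work functions, virtual servers, and walks.}
Offline cost as a function of the final position is the classical work
function; see~\cite{borodin1992,koutsoupias1995}. Our anchor is a virtual
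server in a larger space whose balls have a Helly property. This device comes
from the work of Chrobak and Larmore on the server problem~\cite{chrobak1991},
surveyed in~\cite{larmore2006}. The walk in Section~\ref{sec:poly} is
Hoogeveen's version of Christofides' construction for one prescribed
endpoint~\cite{christofides1976,hoogeveen1991}.

\paragraph{Organization.}
Section~\ref{sec:model} fixes the model. Section~\ref{sec:offline} proves that
cones bound the offline optimum. Section~\ref{sec:cone} presents the cone
algorithm and analyzes it on trees and general metrics.
Section~\ref{sec:poly} gives the $7/2$-competitive algorithm.
Section~\ref{sec:lower} treats tightness, and Section~\ref{sec:conclusion}
lists open questions.

\section{Preliminaries}
\label{sec:model}

\paragraph{Requests and costs.}
The server starts at a point $s_0$ of a known finite metric space $(X,d)$, with
$N=|X|$. The input is a finite collection of requests $q$, each with an arrival
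time $a(q)\ge0$ and a location $x(q)\in X$. The distinct arrival times are
$a_1<\cdots<a_m$, and we put $a_0=0$ and $a_{m+1}=\infty$. The requests
arriving at $a_j$ form \emph{epoch} $j$. An epoch is revealed before any
service at the same time.

At any moment the server may instantaneously follow a walk, that is, a finite
sequence of points of $X$ beginning at its current position. It may serve a
batch of pending requests located at these points, at
cost~\eqref{eq:objective}. A walk that serves nothing costs its length. A
feasible schedule serves every request.

\paragraph{Service rules and competitive ratios.}
Under \emph{elective service}, the server chooses which visited requests to
serve. Under \emph{automatic service}, a walk serves all pending requests at
its points, and a request arriving at the server's position is served at once.
Let $\OPT$ denote the optimal offline cost under elective service. The two
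rules have the same optimum~\cite[Theorem~3.2]{lu2026service}. An algorithm is
$R$-competitive if its cost satisfies $\ALG\le R\cdot\OPT$ on every input.
Running times refer to rational inputs written in binary.

\paragraph{Phases.}
Both of our algorithms work in \emph{phases}. A phase begins at the time
$\alpha$ of the first epoch that has not been served. Each epoch of the phase
sets a new deadline, no earlier than the current time. An epoch that arrives no
later than the current deadline joins the phase. Otherwise the phase ends at
that deadline, denoted $\tau$, and one walk serves all its requests. The server
does not move at other times. The delay charge of the phase is
$T=\tau-\alpha$.

Such an algorithm also runs under automatic service. As
in~\cite{lu2026service}, it keeps a record of any request served on arrival and
treats that request as pending. The early service is free, the walks are
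unchanged, and no delay charge increases. We therefore consider only elective
service in the upper bounds.

\paragraph{The space of anchors.}
The anchor moves in a geodesic metric space $Y\supseteq X$, whose distance
extends $d$ and is also written $d$. We need the following finite form of
hyperconvexity~\cite{aronszajn1956}.
\begin{quote}
\emph{Ball property.} Finitely many closed balls of $Y$ have a common point
whenever, for any two of them, the sum of the radii is at least the distance
between the centers.
\end{quote}
If $X$ is the vertex set of a weighted tree, we let $Y$ be that tree with its
edges regarded as segments. Balls are subtrees, and finitely many pairwise
intersecting subtrees have a common point. A finite line is a special case.

For a general metric we let $Y$ be $\mathbb{R}^X$ with the maximum norm, and
identify $y\in X$ with the vector $(d(y,v))_{v\in X}$. This preserves
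distances. Balls are products of intervals, so the ball property follows one
coordinate at a time. The real server always stays in $X$.

\section{Offline Structure and Cone Bounds}
\label{sec:offline}

We first reduce offline schedules to a finite family of plans. We then give two
conditions on a cone within a phase, and show that they imply a lower bound on
the optimum of the whole input.

\subsection{Plans}

A \emph{plan} $S$ for epochs $i,\ldots,j$ \emph{from} a point $o\in Y$ consists
of a partition of these epochs into consecutive blocks and an order on the
requests of each block. Its walk starts at $o$ and visits the requests block by
block, in the given orders. Let $\Mov(S)$ be the length of this walk. A block
of epochs $p,\ldots,n$ is served at time $a_n$ and has delay $a_n-a_p$. Let
$\Delay(S)$ be the sum of these delays, and put
$\cost(S)=\Mov(S)+\Delay(S)$.

We write $y(S)$ for the location of the last request of $S$. The empty plan has
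cost zero and $y(S)=o$. For a request $q$ of $S$, let $\tail(S,q)$ be the
length of the part of the walk after $q$.

By~\cite[Proposition~3.1]{lu2026service}, every feasible schedule can be
changed, without increasing its movement or its delay, so that its batches are
consecutive blocks of complete epochs, each served at its last arrival time.
Shortcutting its walks to the request locations gives a plan. Hence
\begin{equation}
\label{eq:plans}
  \text{some plan for epochs $1,\ldots,m$ from $s_0$ has cost at most $\OPT$.}
\end{equation}

\subsection{The cone bound}

\begin{definition}[Cone]
\label{def:cone}
Consider a phase $[\alpha,\tau]$ with first epoch $i$. A \emph{cone} for this
phase, starting at $o\in Y$, consists of a height $h(t)\in\mathbb{R}$ and an
anchor $s(t)\in Y$ for $t\in[\alpha,\tau]$, with $h(\alpha)=0$ and
$s(\alpha)=o$, such that the following hold.
\begin{itemize}
  \item[(C1)] If $t\le t'$, then $h(t')-h(t)+d(s(t),s(t'))\le t'-t$.
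  \item[(C2)] For every epoch $j$ of the phase, every plan $S$ for
  $i,\ldots,j$ from $o$, and every $t\in[a_j,\min\{a_{j+1},\tau\}]$,
  \[
    \cost(S)\ge h(t)+d(s(t),y(S)).
  \]
\end{itemize}
\end{definition}

Condition (C2) concerns the end of a plan. The next lemma gives a bound at each
request along the plan. Its hypotheses allow us to use it while the cone is
still being constructed.

\begin{lemma}
\label{lem:visit}
Let $j$ be an epoch of the phase. Suppose that \textup{(C1)} holds on
$[\alpha,a_j]$ and that \textup{(C2)} holds for the epochs of the phase before
$j$. If a plan $S$ for $i,\ldots,j$ from $o$ serves a request $q$ at time $t$,
then
\[
  \cost(S)\ge h(t)+d(s(t),x(q))+\tail(S,q).
\]
\end{lemma}

\begin{proof}
Let $p$ be the first epoch of the block containing $q$, and let $S'$ be the
plan formed by the earlier blocks. Then
\[
  \cost(S)\ge\cost(S')+(t-a_p)+d(y(S'),x(q))+\tail(S,q).
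\]
We have $\cost(S')\ge h(a_p)+d(s(a_p),y(S'))$. For $p>i$ this is (C2) for epoch
$p-1$, and for $p=i$ both sides are zero. By (C1),
$t-a_p\ge h(t)-h(a_p)+d(s(t),s(a_p))$. Substituting both bounds and using the
triangle inequality proves the lemma.
\end{proof}

\begin{theorem}[Cone bound]
\label{thm:cone-bound}
Suppose that every phase has a cone, that the first cone starts at $s_0$, and
that each later cone starts at the final anchor of the preceding one. If $c_k$
is the final height in phase $k$, then $\sum_kc_k\le\OPT$.
\end{theorem}

\begin{proof}
During phase $k$, put $H(t)=c_1+\cdots+c_{k-1}+h(t)$. Before the first phase
put $H=0$ and $s=s_0$, and keep $H$ and $s$ constant from the end of each phase
until the next begins. Then $H$ and $s$ satisfy (C1) at all times. We prove by
induction on $j$ that every plan $S$ for $1,\ldots,j$ from $s_0$ satisfies
\begin{equation}
\label{eq:global}
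  \cost(S)\ge H(t)+d(s(t),y(S))\qquad(a_j\le t\le a_{j+1}).
\end{equation}
For $j=0$ both sides are zero.

Let $j\ge1$. Let $[\alpha,\tau]$ be the phase containing $j$, let $i$ be its
first epoch, and put $o=s(\alpha)$. Let $p\le i$ be the first epoch of the
block of $S$ that contains $i$, and let $S'$ be the plan formed by the earlier
blocks. The induction hypothesis for $p-1$, followed by (C1) on $[a_p,\alpha]$,
gives
\begin{equation}
\label{eq:prefix}
  \cost(S')+(\alpha-a_p)\ge H(\alpha)+d(o,y(S')).
\end{equation}
Delete the epochs before $i$ from $S$, and start the remaining walk at $o$.
This gives a plan $S''$ for $i,\ldots,j$ from $o$, with
\begin{align*}
  \Mov(S'')&\le d(o,y(S'))+\Mov(S)-\Mov(S'),\\
  \Delay(S'')&=\Delay(S)-\Delay(S')-(\alpha-a_p).
\end{align*}
Together with~\eqref{eq:prefix}, these give $\cost(S)\ge H(\alpha)+\cost(S'')$.
Since $y(S'')=y(S)$, condition (C2) at time $\min\{t,\tau\}$
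yields~\eqref{eq:global}.

Finally, apply~\eqref{eq:global} to the plan in~\eqref{eq:plans} at the end of
the last phase.
\end{proof}

\section{An Online Algorithm from the Cone Bound}
\label{sec:cone}

By Theorem~\ref{thm:cone-bound}, it suffices to build a cone online and to
compare the cost of each phase with its final height. The construction and most
of the analysis are the same on all metrics.

\subsection{The algorithm}

Consider a phase with first epoch $i$ and initial anchor $o$. When an epoch $j$
of this phase arrives, let $\eta=h(a_j)$ and $b=s(a_j)$ be the current height
and anchor. The algorithm computes
\begin{align}
  \sigma&=\min_S\bigl\{\cost(S)-d(b,y(S))\bigr\}-\eta,\label{eq:sigma}\\
  c&=\tfrac12\min_{S,S'}\bigl\{\cost(S)+\cost(S')-d(y(S),y(S'))\bigr\},
    \label{eq:c}\\
  \rho&=c-\eta-\sigma.\label{eq:rho}
\end{align}
Here $S$ and $S'$ range over the plans for $i,\ldots,j$ from $o$, and $S=S'$ is
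allowed. Thus $\sigma$ is the amount by which the cone can rise at its present
anchor, and $c$ is the greatest height that any anchor allows. Let $S_*$ attain
the minimum in~\eqref{eq:sigma}, and let $S_1,S_2$ attain the minimum
in~\eqref{eq:c}. The algorithm also picks a target $b'\in Y$ with
\begin{equation}
\label{eq:target}
  d(b,b')=\rho,\qquad d(b',y(S))\le\cost(S)-c\quad\text{for all $S$.}
\end{equation}
Lemma~\ref{lem:well-defined} shows that such a point exists.

The cone now goes through two stages. For $\sigma$ units of time, the anchor
rests and the height rises at rate $1$. For the next $2\rho$ units of time, the
anchor follows a geodesic to $b'$ at speed $1/2$ and the height rises at rate
$1/2$. The deadline is $a_j+\sigma+2\rho$, when the height reaches $c$. A new
epoch interrupts this motion, and the computation is repeated from the height
and anchor reached so far. Algorithm~\ref{alg:cone} also specifies the service
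walk.

\begin{algorithm}[htb]
\caption{The cone algorithm}
\label{alg:cone}
\begin{algorithmic}[1]
  \State $s\gets s_0$
  \Loop
    \State Wait for an epoch; set $o\gets s$ and $h\gets0$
    \Repeat
      \State Add the new epoch to the phase
      \State Compute $\sigma,c,\rho,b'$ and $S_*,S_1,S_2$ by
        \eqref{eq:sigma}--\eqref{eq:target}
      \State Run the two stages, stopping when another epoch arrives
    \Until{the deadline is reached with no further epoch}
    \State Choose $\widehat S\in\{S_*,S_1,S_2\}$ minimizing
      $\Mov(\widehat S)+d(y(\widehat S),b')$
    \State Serve all pending requests by one walk, in the order of
      $\widehat S$, and stop at $y(\widehat S)$
  \EndLoop
\end{algorithmic}
\end{algorithm}

For example, start at $0$ on a line, with requests at $-1$ and $3$ at time
zero. The two plans cost $5$ and $7$, so $\sigma=2$, $c=4$, and $\rho=2$. The
anchor rests until time $2$ and reaches the point $2$ at time $6$. The server
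then walks $0\to-1\to3$. It pays $11$ in total and ends at distance $1$ from
the anchor. These two amounts add up to $3c$.

\begin{lemma}
\label{lem:well-defined}
At every epoch, $\sigma\ge0$, $\rho\ge0$, and a point $b'$
satisfying~\eqref{eq:target} exists. The height and anchor of
Algorithm~\ref{alg:cone} form a cone in every phase.
\end{lemma}

\begin{proof}
We use induction on the epochs $j$ of a phase. The last request of a plan $S$
for $i,\ldots,j$ is served at time $a_j$. Lemma~\ref{lem:visit} gives
$\cost(S)\ge\eta+d(b,y(S))$, so $\sigma\ge0$. By~\eqref{eq:sigma},
\begin{equation}
\label{eq:resting}
  \cost(S)\ge\eta+\sigma+d(b,y(S))\qquad\text{for all $S$,}
\end{equation}
with equality for $S_*$. Add~\eqref{eq:resting} for $S_1$ and $S_2$ and use the
triangle inequality. This gives $c\ge\eta+\sigma$, so $\rho\ge0$.

Consider the ball of radius $\rho$ about $b$ and, for each $S$, the ball of
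radius $\cost(S)-c$ about $y(S)$. Taking $S=S'$ in~\eqref{eq:c} shows that the
latter radii are nonnegative. The hypothesis of the ball property follows
from~\eqref{eq:c} for two plans, and from~\eqref{eq:resting} for a plan and the
ball about $b$. Let $b'$ be a common point. Then
\[
  d(b,y(S_*))\le d(b,b')+d(b',y(S_*))\le\rho+\cost(S_*)-c=d(b,y(S_*)),
\]
which forces $d(b,b')=\rho$.

In both stages, the rate of the height and the speed of the anchor add up to
one. This gives (C1). During the first stage, (C2) follows
from~\eqref{eq:resting}. During the second stage, $h(t)+d(s(t),b')=c$, so
\[
  h(t)+d(s(t),y(S))\le c+d(b',y(S))\le\cost(S).\qedhere
\]
\end{proof}

\paragraph{Computation.}
Let $M(v,U,y)$ be the length of a shortest walk from $v$ to $y$ that visits the
set $U$. Only a cheapest plan for each endpoint matters in
\eqref{eq:sigma}--\eqref{eq:target}. Let $f_j(y)$ be its cost, and let
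$U_{p,j}$ be the set of locations in epochs $p,\ldots,j$. Choosing the last
block, as in the offline dynamic programs of~\cite{lu2026service}, gives
\[
  f_j(y)=\min\bigl\{f_{p-1}(v)+a_j-a_p+M(v,U_{p,j},y)\bigr\}.
\]
The minimum is over $i\le p\le j$ with $y\in U_{p,j}$, and over the endpoints
$v$ of plans for $i,\ldots,p-1$. For $p=i$ the only endpoint is $o$, with
$f_{i-1}(o)=0$ and $M(o,U,y)=\min_{v\in U}\{d(o,v)+M(v,U,y)\}$. Hence each
epoch needs polynomially many shortest visiting walks within $X$.

On a tree, $M(v,U,y)$ is twice the weight of the subtree spanning
$U\cup\{v,y\}$ minus $d(v,y)$, and a depth-first traversal attains
it~\cite[Lemma~7.3]{lu2026service}. The proof above shows that $b'$ is the
point at distance $\rho$ from $b$ on the path to $y(S_*)$. In $\mathbb{R}^X$,
we take $b'$ to be a corner of the intersection of the balls, and move each
coordinate toward its target at speed $1/2$ until it arrives. In both cases the
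only division is by two, to a bounded depth per epoch. All numbers therefore
have polynomial length.

\subsection{The cost of a phase}

Fix a phase. From now on $\eta,b,b',\sigma,c,\rho,S_*,S_1,S_2$ refer to its
last epoch, whose time we denote by $\beta$. Thus $c$ is the final height and
$b'$ is the final anchor. Define the \emph{amortized cost} of the phase by
\[
  A=T+\Mov(\widehat S)+d(y(\widehat S),b').
\]
If the server starts the phase at $z$, its walk has length at most
$d(z,o)+\Mov(\widehat S)$. The distance $d(z,o)$ is zero in the first phase. In
every later phase it is the last term of the preceding amortized cost. Summing
over phases gives
\begin{equation}
\label{eq:amortized}
  \ALG\le\sum_kA_k.
\end{equation}

For $\nu\in\{*,1,2\}$, let $q_\nu$ be the last request of $S_\nu$, and put
\[
  y_\nu=x(q_\nu),\qquad r_\nu=\cost(S_\nu)-c,\qquad
  \ell_\nu=\beta-a(q_\nu).
\]
The last block of $S_\nu$ contains $q_\nu$ and is served at $\beta$, so
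$\Delay(S_\nu)\ge\ell_\nu\ge0$. The choice of the three plans gives
\begin{equation}
\label{eq:tight}
  d(b,y_*)=\rho+r_*,\qquad d(y_1,y_2)=r_1+r_2.
\end{equation}
The \emph{error} of the phase is
\begin{equation}
\label{eq:error}
  \delta=\min_{\nu\in\{*,1,2\}}\{2r_\nu-\sigma-\ell_\nu\}.
\end{equation}

\begin{lemma}
\label{lem:phase}
Every phase satisfies $A\le3c+\delta$.
\end{lemma}

\begin{proof}
The height rises at rate at least $1/2$ throughout the phase, and at rate $1$
for the $\sigma$ units of time after $\beta$. Hence $T\le2c-\sigma$. For each
$\nu$ we have $\Mov(S_\nu)\le c+r_\nu-\ell_\nu$, and
$d(y_\nu,b')\le r_\nu$ by~\eqref{eq:target}. By the choice of $\widehat S$,
these three bounds give $A\le3c+2r_\nu-\sigma-\ell_\nu$ for each $\nu$.
\end{proof}

We next bound the error using the distances among $b,y_*,y_1,y_2$. For
$\nu\in\{1,2\}$, define $u_\nu$ and $v_\nu$ by
\begin{equation}
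\label{eq:uv}
  d(b,y_\nu)=\rho+r_\nu-u_\nu,\qquad d(y_*,y_\nu)=r_*+r_\nu-v_\nu.
\end{equation}
The bound rests on the fact that each of the three plans must serve the last
request of the other two.

\begin{lemma}
\label{lem:error}
For all $\mu,\nu\in\{*,1,2\}$,
\begin{equation}
\label{eq:visit}
  \sigma+\ell_\nu\ge d(b,y_\nu)-\rho+\tail(S_\mu,q_\nu)-r_\mu.
\end{equation}
Consequently, $\delta\le\min\{u_1,u_2,v_1,v_2\}$.
\end{lemma}

\begin{proof}
Let $t$ be the time at which $S_\mu$ serves $q_\nu$. Then
$0\le\beta-t\le\ell_\nu$, so (C1) gives $h(t)\ge\eta+d(s(t),b)-\ell_\nu$. By
Lemma~\ref{lem:visit} and the triangle inequality,
\[
  \cost(S_\mu)\ge\eta-\ell_\nu+d(b,y_\nu)+\tail(S_\mu,q_\nu).
\]
Substituting $\cost(S_\mu)=\eta+\sigma+\rho+r_\mu$ proves~\eqref{eq:visit}.

In every case $\tail(S_\mu,q_\nu)\ge d(y_\nu,y_\mu)$. First take
$\{\mu,\nu\}=\{1,2\}$. By~\eqref{eq:tight} and~\eqref{eq:uv},
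\[
  \sigma+\ell_\nu\ge(r_\nu-u_\nu)+(r_1+r_2)-r_\mu=2r_\nu-u_\nu,
\]
so $\delta\le u_\nu$. Next take $\nu=*$ and $\mu\in\{1,2\}$. Then
\[
  \sigma+\ell_*\ge r_*+(r_*+r_\mu-v_\mu)-r_\mu=2r_*-v_\mu,
\]
so $\delta\le v_\mu$.
\end{proof}

\subsection{Lines and weighted trees}

On a tree, the error is never positive.

\begin{theorem}
\label{thm:tree}
On a finite line or a finite weighted tree, Algorithm~\ref{alg:cone} is
deterministic, runs in polynomial time, and is $3$-competitive under either
service rule.
\end{theorem}

\begin{proof}
The points $b,y_*,y_1,y_2$ lie in the tree $Y$. They satisfy the four-point
condition~\cite{buneman1974}
\[
  d(b,y_*)+d(y_1,y_2)\le
  \max\bigl\{d(b,y_1)+d(y_*,y_2),\ d(b,y_2)+d(y_*,y_1)\bigr\}.
\]
By~\eqref{eq:tight}, the left side is $\Sigma=\rho+r_*+r_1+r_2$.
By~\eqref{eq:uv}, the two sums on the right are $\Sigma-u_1-v_2$ and
$\Sigma-u_2-v_1$. Both are at most $\Sigma-2\delta$ by Lemma~\ref{lem:error}.
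Hence $\delta\le0$, and Lemma~\ref{lem:phase} gives $A\le3c$ in every phase.
By~\eqref{eq:amortized}, Lemma~\ref{lem:well-defined}, and
Theorem~\ref{thm:cone-bound},
\[
  \ALG\le3\sum_kc_k\le3\OPT.
\]
The running time was established after Lemma~\ref{lem:well-defined}.
\end{proof}

\subsection{General metrics}

On a general metric the error may be positive. In that case the three plans
make long detours, and the final height is large compared with the error.

\begin{lemma}
\label{lem:seven}
On every finite metric, every phase satisfies $7\delta\le2c$.
\end{lemma}

\begin{proof}
For $\nu\in\{1,2\}$, the inequality $d(b,y_*)\le d(b,y_\nu)+d(y_\nu,y_*)$ can
be written as $u_\nu+v_\nu\le2r_\nu$. By Lemma~\ref{lem:error},
\begin{equation}
\label{eq:triangle}
  2r_\nu-u_\nu\ge\delta,\qquad 2r_\nu-v_\nu\ge\delta.
\end{equation}
Exchanging the indices $1$ and $2$ if necessary, assume that $q_1$ comes no
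later than $q_2$ in $S_*$. Then
\begin{equation}
\label{eq:long-tail}
  \tail(S_*,q_1)\ge d(y_1,y_2)+d(y_2,y_*)
  =r_1+r_*+(2r_2-v_2)\ge r_1+r_*+\delta.
\end{equation}
Use this bound in~\eqref{eq:visit}, with $\mu=*$ and $\nu=1$. We obtain
\begin{equation}
\label{eq:two-delta}
  \sigma+\ell_1\ge(r_1-u_1)+r_1+\delta\ge2\delta.
\end{equation}

We now bound the costs of $S_*$ and $S_1$ from their common start $o$. The walk
of $S_*$ reaches $y_1$ and then has the tail in~\eqref{eq:long-tail}. The walk
of $S_1$ visits $y_2$ and ends at $y_1$, and its delay is at least $\ell_1$.
Thus
\begin{align*}
  c+r_*=\cost(S_*)&\ge d(o,y_1)+r_1+r_*+\delta,\\
  c+r_1=\cost(S_1)&\ge d(o,y_2)+r_1+r_2+\ell_1.
\end{align*}
Add these inequalities and use $d(o,y_1)+d(o,y_2)\ge d(y_1,y_2)=r_1+r_2$. This
gives
\[
  2c\ge2r_1+2r_2+\delta+\ell_1.
\]
By~\eqref{eq:error}, $2r_1\ge\delta+\sigma+\ell_1$ and $2r_2\ge\delta+\sigma$.
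With~\eqref{eq:two-delta}, we conclude that
\[
  2c\ge3\delta+2(\sigma+\ell_1)\ge7\delta.\qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:metric}
On every finite metric, Algorithm~\ref{alg:cone} is deterministic and
$23/7$-competitive under either service rule. It runs in polynomial time given
an oracle for a shortest walk with prescribed endpoints through a prescribed
subset of $X$.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:phase} and~\ref{lem:seven} give $A\le23c/7$ in every phase.
Hence $\ALG\le(23/7)\OPT$ by~\eqref{eq:amortized},
Lemma~\ref{lem:well-defined}, and Theorem~\ref{thm:cone-bound}. The
implementation was described after Lemma~\ref{lem:well-defined}.
\end{proof}

Dynamic programming over subsets implements the oracle in time $2^N$ times a
polynomial.

\section{A Polynomial-Time Algorithm for General Metrics}
\label{sec:poly}

The cone algorithm needs exact walk lengths, which are NP-hard to compute. In
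this section we use an approximate walk and a simpler timer, and compare the
total waiting time directly with an offline plan.

\subsection{The service walk}

We use Hoogeveen's construction~\cite{hoogeveen1991}. We need to compare it
with a walk that may pass through the prescribed start at any stage, so we
include the proof.

\begin{lemma}
\label{lem:walk}
Given $z\in X$ and a nonempty set $U\subseteq X$, one can compute in polynomial
time a walk that starts at $z$, visits $U$, and ends in $U$, whose length
$K(z,U)$ has the following property. For every walk $\gamma$ in $X$ visiting
$U$, and every point $v$ of $\gamma$,
\[
  K(z,U)\le d(z,v)+\tfrac32\len(\gamma).
\]
\end{lemma}

\begin{proof}
We build one candidate for each $v\in X$ and return the shortest. Take a
minimum spanning tree of $U\cup\{v\}$. Let $O$ be the symmetric difference of
$\{v\}$ and the set of vertices of odd degree in this tree. Then $|O|$ is odd.
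Add a minimum-weight matching on $O$ among those that leave exactly one vertex
unmatched. In the resulting connected multigraph, either all degrees are even,
or exactly two are odd and $v$ has odd degree. So there is an Euler trail
starting at $v$. Go from $z$ to $v$, follow the trail, and shortcut this walk to
$z$ followed by the points of $U$.

Suppose that $\gamma$ visits $U\cup\{v\}$. Then the tree weighs at most
$\len(\gamma)$. List the points of $O$ as $w_1,\ldots,w_{2n+1}$, in the order
of their first visits by $\gamma$. The matchings
$\{w_1w_2,\ldots,w_{2n-1}w_{2n}\}$ and $\{w_2w_3,\ldots,w_{2n}w_{2n+1}\}$
together weigh at most $\len(\gamma)$. The chosen matching therefore weighs at
most $\len(\gamma)/2$, and the candidate for $v$ satisfies the bound.
\end{proof}

\subsection{The timer and its analysis}

Consider a phase that begins at time $\alpha$ with epoch $i$, with the server
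at $z$. For an epoch $j$ of the phase, let $U_j$ be the set of locations in
epochs $i,\ldots,j$. The \emph{walk timer} computes
\[
  E_j=\max_{i\le p\le j}K(z,U_p)
\]
and sets the deadline to $\alpha+\frac25E_j$. Deadlines do not decrease within
a phase. If $j$ is the last epoch of the phase, the server follows the walk of
Lemma~\ref{lem:walk} for $(z,U_j)$ at the deadline.

\begin{theorem}
\label{thm:poly}
On every finite metric, the walk timer is deterministic, runs in polynomial
time, and is $7/2$-competitive under either service rule.
\end{theorem}

\begin{proof}
The algorithm applies Lemma~\ref{lem:walk} once per epoch, so it runs in
polynomial time. Let $T_k$ be the duration of phase $k$. The walk of that phase
has length at most $\frac52T_k$, so $\ALG\le\frac72\sum_kT_k$. It remains to
show that $\sum_kT_k\le\OPT$.

Fix a plan $S$ as in~\eqref{eq:plans}. Let $J$ be the union of the intervals
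$[a_p,a_n]$ over its blocks $p,\ldots,n$. The total length of $J$ is
$|J|=\Delay(S)$. Say that a block \emph{ends in} phase $k$ if its last epoch
belongs to that phase. Let $\gamma_k$ be the part of the walk of $S$ for the
blocks ending in phase $k$, including the point from which this part starts.
Let $L_k$ be its length. We put $L_k=0$ if there is no such block, and $L_0=0$.
Then $\sum_kL_k=\Mov(S)$. We claim that phase $k$, with time interval
$[\alpha,\tau]$, satisfies
\begin{equation}
\label{eq:timer}
  T_k\le\bigl|J\cap[\alpha,\tau]\bigr|+\tfrac25L_{k-1}+\tfrac35L_k.
\end{equation}

If no block ends in phase $k$, then the block containing its first epoch is
served after $\tau$. So $J$ contains $[\alpha,\tau]$, and~\eqref{eq:timer}
holds. Otherwise, let $g$ be the last epoch of the phase at which a block ends.
The walk $\gamma_k$ visits $U_g$.

Some point $v$ of $\gamma_k$ satisfies $d(z,v)\le L_{k-1}$, where $z$ is the
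online server's position during the phase. For $k=1$, the walk $\gamma_1$
starts at $z=s_0$. For $k>1$, the point $z$ is the location of a request of
phase $k-1$. The block of this request ends no later than epoch $g$, so it ends
in phase $k-1$ or in phase $k$. In the first case $z$ lies on $\gamma_{k-1}$,
and we take $v$ to be the common endpoint of $\gamma_{k-1}$ and $\gamma_k$. In
the second case we take $v=z$.

Apply Lemma~\ref{lem:walk} with $\gamma_k$ and $v$ to each set $U_p$ with
$p\le g$. This gives
\[
  \tfrac25E_g\le\tfrac25L_{k-1}+\tfrac35L_k.
\]
If $g$ is the last epoch of the phase, then $T_k=\frac25E_g$,
and~\eqref{eq:timer} follows. Otherwise epoch $g+1$ joined the phase, so
$a_{g+1}-\alpha\le\frac25E_g$. The block starting at $g+1$ is served after
$\tau$, so $J$ contains $[a_{g+1},\tau]$. Splitting the phase at $a_{g+1}$
gives~\eqref{eq:timer} again.

The phases are disjoint in time. Summing~\eqref{eq:timer} gives
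$\sum_kT_k\le\Delay(S)+\Mov(S)\le\OPT$.
\end{proof}

\section{Lower Bounds and Tightness}
\label{sec:lower}

\subsection{Lines and weighted trees}

Lu et al.~\cite[Theorem~7.6]{lu2026service} proved that on a metric with two
points, no deterministic algorithm has ratio below $3$. Their bound holds under
either service rule, even if an additive constant is allowed. It matches
Theorem~\ref{thm:tree} on each individual tree.

\begin{corollary}
\label{cor:tight}
On every finite line or weighted tree with at least two points, the optimal
deterministic competitive ratio is exactly $3$ under either service rule.
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:tree}. For the lower bound, take an edge
$s_0v$ and consider inputs with requests only at $s_0$ and $v$. Map each vertex
to the endpoint of this edge on its own side. This map does not increase
distances. It turns an algorithm for the tree into an elective algorithm for
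$\{s_0,v\}$ of no greater cost. The optimum in the tree is at most the optimum
on $\{s_0,v\}$, so the two-point lower bound applies.
\end{proof}

\subsection{The phase bound on general metrics}

The bound $A\le23c/7$ cannot be replaced by $A\le Rc$ for any $R<16/5$. To see
this, take the shortest-path metric of the graph with the following edges.
\[
\begin{array}{c|cccccc}
  \text{edge} & ow & oy_1 & wy_1 & wy_2 & y_2y_* & y_1y_*\\ \hline
  \text{length} & 1 & 2 & 2 & 2 & 1 & 3
\end{array}
\]
The server starts at $o$, and the other four points are requested at time zero.
Checking the possible orders gives the following cheapest plans.
\[
\begin{array}{c|ccc}
  \text{endpoint $y$} & \text{order} & \text{cost} & d(o,y)\\ \hline
  y_* & y_1,w,y_2,y_* & 7 & 4\\
  y_1 & w,y_2,y_*,y_1 & 7 & 2\\
  y_2 & w,y_1,y_*,y_2 & 7 & 3\\
  w & y_1,y_*,y_2,w & 8 & 1
\end{array}
\]
The largest distance between requested points is $d(y_1,y_2)=4$. Hence
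$\sigma=3$, $c=5$, $\rho=2$, and $T=7$. By~\eqref{eq:target}, the target $b'$
is within distance $2$ of each of $o,y_*,y_1,y_2$. Since
$d(o,y_*)=d(y_1,y_2)=4$, all four distances equal $2$. Also
$d(b',w)\ge d(w,y_*)-2=1$. Every plan $S$ therefore has
$\Mov(S)+d(y(S),b')\ge9$, and $A=16$.

This example limits the phase bound. It is not a lower bound on the competitive
ratio of the problem.

\section{Conclusion}
\label{sec:conclusion}

The deterministic competitive ratio of online service with per-batch maximum
delays is exactly $3$ on lines and weighted trees, and it is attained in
polynomial time. Between phases, the optimal algorithm remembers only one
point besides its own position. On general metrics, the ratio is at most
$23/7$, and at most $7/2$ in polynomial time.

The main open question is whether ratio $3$ is attainable on every finite
metric. The cone bound discards the requests that the offline schedule still
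has pending when a phase ends. A sharper analysis could try to use the cost of
serving them. We also leave open whether exact walks are needed to go below
$7/2$, and how much randomization helps. Our methods use the locations of
pending requests, so they do not address the hidden-location model
of~\cite{lu2026service}.

\end{document}
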